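\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\bar u}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\begin{document}

\begin{center}
{\Large\bf\sffamily Regularity at almost every time for monotone\\ fractional mean curvature flows in the plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
\noindent\textsc{Abstract.}
We study the level set fractional mean curvature flow of planar curves beyond its singularities. If the initial front moves everywhere in the same direction, then at almost every time the front is a finite union of disjoint Jordan curves of class $C^{1,\alpha/2}$. This holds for every order $\alpha\in(0,1)$, for even anisotropic kernels and for Lipschitz driving forces. It covers mean convex fronts as well as dislocation loops expanding under a large stress. The proof rests on a monotonicity formula for the integral of the inverse of the velocity, whose dissipation we control through singularities.
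\end{quote}

\section{Introduction}

The level set method of Imbert \cite{imbert} defines for all times the motion of a front whose normal velocity is the sum of a fractional mean curvature and of a driving force. The front is the zero set $\Gamma_t$ of the viscosity solution of
\begin{equation}\label{eq}
\partial_tU=\big(c_1(x)+\kappa[x,U]\big)|DU|\qquad\text{in }(0,+\infty)\times\R^2 .
\end{equation}
By construction, $\Gamma_t$ is only a closed set. We ask whether it is still made of curves once singularities have occurred.

\subsection{Motivation and existing results}

\subsubsection*{Dislocation dynamics}

Equation \eqref{eq} models dislocation lines gliding in a plane. It also arises as a limit of threshold dynamics \cite{cs}; see \cite{hp} for fractional reaction-diffusion equations. Fronts whose velocity has a sign are a basic case. For regular kernels they were studied by Alvarez, Cardaliaguet and Monneau \cite{acm}, who proved that an interior ball condition propagates. Their constants depend on derivatives of the kernel and are lost when it is singular.

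\subsubsection*{Regularity of the flow}

For singular kernels, smooth solutions exist for a short time \cite{jlm}, and both positivity of the curvature and convexity are preserved \cite{sv,cnr}. Fattening is analysed in \cite{cdnv}, and variational properties of mean convex flows in \cite{cn}; see \cite{cmp} for a general framework. Cameron \cite{cameron} proves eventual regularization of fronts that are close to Lipschitz graphs. Stationary fronts are better understood: see \cite{csv} for the plane and \cite{thompson} for recent progress in dimension three.

Grayson's theorem \cite{grayson} has no fractional counterpart, since embedded planar curves can pinch \cite{neck}. In this respect the planar flow resembles the classical flow of surfaces in $\R^3$, for which White \cite{white} proved that mean convex solutions are smooth at almost every time. His proof relies on Huisken's monotonicity formula, and no analogue of this formula is known for \eqref{eq}.

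\emph{To our knowledge, no published result describes the regularity of a general mean convex solution of \eqref{eq} after its first singular time.}

\subsection{A monotonicity formula}

The contributions of this paper are:
\begin{itemize}
\item a monotonicity formula for planar fronts whose velocity has a sign (Proposition~\ref{smooth});
\item a bound on its dissipation which holds through singularities (Proposition~\ref{diss});
\item the regularity of such fronts at almost every time, for all orders $\alpha\in(0,1)$ (Theorem~\ref{main}).
\end{itemize}

Let $V>0$ be the inward velocity of a smooth front. We consider
$$
\int_{\Gamma_t}\frac{ds}{V}.
$$
The difficulty with a functional built on length is that $ds$ evolves through the \emph{classical} curvature $k$, on which the non-local equation gives no information. The weight $1/V$ removes it: the variation of $ds$ contributes $-\int k\,ds$, a topological quantity. What remains is a non-negative double integral.

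A scaling argument, which is not used in the proofs, shows why this is the right functional. A singular event of size $r$ has velocity $r^{-\alpha}$ and lasts for a time $r^{1+\alpha}$. It dissipates an amount $r^{2-\alpha}$ of fractional perimeter, which is much smaller than its duration when $\alpha<1/2$. It dissipates an amount $r^{1+\alpha}$ of our functional, that is, exactly its duration.

To pass through singularities, we work with the arrival time $u$, which solves $V|Du|=1$. We regularize this equation in a way that preserves its symmetry, differentiate it, and test it with $|Du|Du$. The singular part of $D^2u$ is handled by semiconcavity.

\subsubsection*{Comments and related works}

Several ingredients have known ancestors. The integral of $1/H$ is the functional of the Heintze--Karcher inequality, and Brendle \cite{brendle} uses its monotonicity along a different flow. Our use of the total curvature is an Eulerian form of the Fiala--Hartman inequality for parallel curves \cite{hartman}. One-sided second order bounds for fronts with positive velocity come from \cite{acm} and from optimal control \cite{cansin}. Deducing flatness by counting crossings along parallel lines is in the spirit of \cite{csv}.

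Our result falls short of a full analogue of White's theory. It is restricted to the plane, to monotone fronts and to constant mobility. We obtain $C^{1,\alpha/2}$ curves rather than smooth ones, we do not show that the exceptional times form a closed set, and we do not classify blow-up limits.

\bigskip
\noindent\textbf{Organization of the article.}
Section~\ref{s:prelim} contains the assumptions and the facts we use about \eqref{eq}. The main theorem is stated in Section~\ref{s:main}. Approximate fronts are constructed in Section~\ref{s:approx}, and their dissipation is estimated in Section~\ref{s:diss}. The theorem is proved in Section~\ref{s:reg}.

\medskip
\noindent\textbf{Notation.}
$B_r(x)$ is the open disc of radius $r$ centered at $x$, and $B_r=B_r(0)$. We write $E^c$ for the complement of $E$, $|E|$ for its area, $n$ for its outer normal and $ds$ for arclength. We fix a radial mollifier $\eta$, supported in $\bar B_1$ and positive in $B_1$, and set $\eta_\delta=\delta^{-2}\eta(\cdot/\delta)$.

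\section{Preliminaries}\label{s:prelim}

\subsection{Assumptions}

For a set $E$ and a regular point $x\in\partial E$, let
$$
H[x,E]=\frac12\,\mathrm{p.v.}\!\int(\un_{E^c}-\un_E)(x+z)K(z)\,dz,\qquad V[x,E]=H[x,E]-c_1(x).
$$
Thus $H=-\kappa$ in the notation of \cite{imbert}, and $V$ is the inward velocity.

\medskip
\noindent\textsc{Assumptions.}
\begin{itemize}
\item[(A1)] The kernel $K$ is even, belongs to $W^{1,1}(\R^2\setminus\bar B_r)$ for all $r>0$, and satisfies $\Lambda^{-1}|z|^{-2-\alpha}\le K(z)\le\Lambda|z|^{-2-\alpha}$ for some $\alpha\in(0,1)$ and $\Lambda\ge1$.
\item[(A2)] The force $c_1$ is bounded and $L$-Lipschitz continuous.
\item[(A3)] The initial set $\Omega$ is an open set of class $C^2$ with compact non-empty boundary, and $V[\cdot,\Omega]$ is either positive on all of $\partial\Omega$ or negative on all of $\partial\Omega$.
\end{itemize}

\begin{ex}
Assumption (A1) holds for $K(z)=g(z/|z|)|z|^{-2-\alpha}$ with $g$ even, positive and Lipschitz continuous. Assumption (A3) holds for strictly mean convex sets when $c_1=0$. It also holds for every bounded $C^2$ set as soon as $\inf|c_1|$ is large enough.
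\end{ex}

Changing $(\Omega,U,c_1)$ into $(\bar\Omega^c,-U,-c_1)$ if necessary, we assume from now on that
$$
V[\cdot,\Omega]\ge3a>0\quad\text{on }\partial\Omega .
$$
Either $\Omega$ or $\Omega^c$ is bounded. Let $m_0$ be the number of components of $\Omega^c$, and let $\ell_0\in(0,1]$ be a lower bound for their diameters.

\subsection{The level set flow}

Let $\varphi$ be smooth with $D\varphi(x)\ne0$. The operators of \cite{imbert} are
$$
\kappa^*[x,\varphi]=-H[x,\{\varphi\ge\varphi(x)\}],\qquad \kappa_*[x,\varphi]=-H[x,\{\varphi>\varphi(x)\}].
$$
Subsolutions of \eqref{eq} are tested from above with $\kappa^*$, and supersolutions from below with $\kappa_*$. The right hand side is taken to be $0$ when $D\varphi=0$.

Under (A1)--(A2), bounded sub- and supersolutions that are ordered initially through a bounded Lipschitz function remain ordered. Bounded Lipschitz data have a unique bounded uniformly continuous solution, and the equation is invariant under non-decreasing changes of the unknown \cite[Theorems 2, 3 and Proposition 3]{imbert}. We use these facts in the following form.

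\medskip
\noindent\textsc{Inclusion principle.} \emph{Let $v$ be a subsolution and $w$ a supersolution on some time interval, both bounded and uniformly continuous. If $w(0,\cdot)\ge\beta'>\beta$ on $\{v(0,\cdot)\ge\beta''\}$, then $\{v(t,\cdot)\ge\beta''\}\subset\{w(t,\cdot)>\beta\}$ on this interval.}

\medskip
Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Let $U$ be the solution whose initial datum is $d$ truncated at $\pm1$. We set
$$
\Gamma_t=\{U(t,\cdot)=0\},\qquad D_t^+=\{U(t,\cdot)>0\}.
$$

\subsection{Regularized curvature}

For $\rho\in(0,1)$, let $K_\rho=\eta_\rho*\min(K,\rho^{-2-\alpha})$. This kernel is smooth and even, its derivatives are integrable, and
\begin{equation}\label{Krho}
C^{-1}(\rho+|z|)^{-2-\alpha}\le K_\rho(z)\le C(\rho+|z|)^{-2-\alpha}.
\end{equation}
Moreover $K_\rho\to K$ in $L^1(B_r^c)$ for all $r>0$. We define $H_\rho[x,E]$, for every $x\in\R^2$, by using $K_\rho$ in place of $K$.

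Fix a smooth odd non-decreasing function $S$ with $S=1$ on $[1,+\infty)$, and set $S_h=S(\cdot/h)$.

\begin{lem}[Contribution of small scales]\label{layer}
Let $r\in(0,+\infty]$ and $p\neq0$. Assume that $|\varphi(x+z)-\varphi(x)-p\cdot z|\le b|z|^2$ for $z\in B_r$. Then, with $C$ independent of $\rho$ and $h$,
$$
\Big|\int_{B_r}S_h\big(\varphi(x)-\varphi(x+z)\big)K_\rho(z)\,dz\Big|\le C\min\Big\{\frac{b\,r^{1-\alpha}}{|p|},\Big(\frac b{|p|}\Big)^\alpha\Big\}.
$$
\end{lem}

\begin{proof}
We may subtract $S_h(-p\cdot z)$, whose integral vanishes. Since $S_h$ is an average of the functions $\mathrm{sign}(\cdot-\sigma)$, it suffices to bound the integral of $|z|^{-2-\alpha}$ over $\{z\in B_r:|p\cdot z+\sigma|\le b|z|^2\}$, uniformly in $\sigma$. The part of this set in $B_R$ has area at most $C\min(bR^3/|p|,R^2)$. Summing over dyadic annuli gives the result.
\end{proof}

The same estimate holds with $\mathrm{sign}$ in place of $S_h$, and for $K$ as a principal value. It follows that $H_\rho[\cdot,\Omega]\to H[\cdot,\Omega]$ uniformly on $\partial\Omega$, and that $x\mapsto H[x,\{d>d(x)\}]$ is continuous near $\partial\Omega$.

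\section{Regularity of monotone fronts}\label{s:main}

\begin{thm}[Regularity at almost every time]\label{main}
Assume (A1)--(A3). For almost every $t>0$, the front $\Gamma_t$ is the union of finitely many (possibly zero) pairwise disjoint simple closed curves of class $C^{1,\alpha/2}$. The number of these curves is bounded by a locally integrable function of $t\in(0,+\infty)$.
\end{thm}

The identity behind this theorem is the following one. A prime denotes evaluation at the second point $x'$.

\begin{prop}[Monotonicity formula]\label{smooth}
Assume that $c_1$ is smooth, and that $K$ is homogeneous and smooth away from the origin. Let $\Gamma_t$ be a smooth compact flow with $V>0$. Let $N_+$ (resp. $N_-$) be the number of its curves that have $D_t^+$ on their inner (resp. outer) side. Then
\begin{multline*}
\frac d{dt}\int_{\Gamma_t}\frac{ds}V=-2\pi(N_+-N_-)-\int_{\Gamma_t}\frac{Dc_1\cdot n}V\,ds\\
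-\frac12\iint_{\Gamma_t\times\Gamma_t}\Big(\frac1V+\frac1{V'}\Big)\Big[\frac{(V-V')^2}{VV'}+\frac{|n-n'|^2}2\Big]K(x-x')\,ds\,ds'.
\end{multline*}
In particular, the integral decreases when $c_1$ is constant and $N_-=0$.
\end{prop}

\begin{proof}
Along the normal motion, $\partial_t(ds)=-kV\,ds$, and $\int k\,ds=2\pi(N_+-N_-)$. The linearization of the fractional curvature (see \cite{sv}) gives
$$
\partial_tV=\mathrm{p.v.}\!\int_{\Gamma_t}(V'-V\,n\cdot n')K(x-x')\,ds'+V\,Dc_1\cdot n .
$$
Divide by $-V^2$, integrate, and symmetrize in $(x,x')$.
\end{proof}

Proposition~\ref{smooth} is not used below. We prove instead a version of it for approximate fronts, which may change their topology.

\section{Approximate fronts}\label{s:approx}

From now on $T>0$ is fixed. We set $m=L+1$ and $a_T=ae^{-mT}$. Constants $C$ may depend on the data and on $T$, but not on $\rho$ or $h$.

\subsection{Construction}

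For $v:\R^2\to[0,T]$, let $G_v(y,t)=S_h(t-v(y))$ if $y\in\Omega$ and $G_v(y,t)=1$ otherwise. With $\omega(y)=(1+|y|)^{-2-\alpha}$, define
$$
V_v(x,t)=-c_1*\eta_\rho(x)+\frac12\int G_v(y,t)K_\rho(x-y)\,dy+\sqrt h\int\big(1+G_v(y,t)\big)\omega(y)\,dy .
$$
This is a smoothed velocity for the set $\{v>t\}$. The last term is $O(\sqrt h)$ and only serves to prove a lower bound. The function $V_v$ is smooth with bounded derivatives, and non-decreasing in $t$. Moreover $|V_v|\le C\rho^{-\alpha}$, and $|D_xV_v|$ is bounded in terms of $\rho$ only.

\begin{prop}[Approximate arrival time]\label{approx}
For $\rho$ small and $h\le h_0(\rho)$, there is an $a_T^{-1}$-Lipschitz function $u:\R^2\to[0,T]$, positive exactly in $\Omega$, with the following properties.
\begin{enumerate}
\item The set $O=\{0<u<T\}$ is bounded, and $W(x):=V_u(x,u(x))$ satisfies $a_T\le W\le C\rho^{-\alpha}$ in $O$.
\item In $O$, the function $u$ is a locally semiconcave viscosity solution of $W|Du|=1$.
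\item Every $x\in O$ is the endpoint of a path $\gamma:[0,u(x)]\to\R^2$ with $\gamma(0)\in\Omega^c$, $u(\gamma(t))=t$ and $|\gamma'|\le C\rho^{-\alpha}$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a smooth increasing function $\theta\ge a_T/2$ with $\theta'\le1$ and $\theta(r)=r$ for $r\ge a_T$.

\emph{Step 1: a fixed point.} Given $v$ and a Lipschitz path $\sigma:[0,1]\to\R^2$, solve
\begin{equation}\label{ode}
t'(r)=\frac{|\sigma'(r)|}{\theta\big(V_v(\sigma(r),t(r))\big)},\qquad t(0)=0 .
\end{equation}
Let $w_v(x)$ be the infimum of $t(1)$ over all paths from $\Omega^c$ to $x$. This is a minimal time problem with speeds between $a_T/2$ and $C\rho^{-\alpha}$, and the classical arguments of dynamic programming apply (see \cite{cansin}). The infimum is attained. An optimal path, parametrized by time, satisfies $w_v(\gamma(t))=t$ and $|\gamma'(t)|=\theta(V_v(\gamma(t),t))$. The function $w_v$ is $2/a_T$-Lipschitz, and it is a viscosity solution of $\theta(V_v(x,w_v))|Dw_v|=1$ in $\Omega$.

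The $2/a_T$-Lipschitz functions $v:\R^2\to[0,T]$ that vanish on $\Omega^c$ form a compact convex set for locally uniform convergence. The map $v\mapsto\min(w_v,T)$ sends this set into itself, and it is continuous by Gronwall's lemma applied to \eqref{ode}. The Schauder--Tychonoff theorem gives a fixed point $u$. We write $w=w_u$ and $V=V_u$.

\emph{Step 2: semiconcavity.} Let $\sigma$ be optimal for $x\in\Omega$, with constant speed $|\sigma'|=\ell\ge d(x)$. For $|z|\le\ell/2$, solve \eqref{ode} along the path $\sigma(r)+rz$. The final time is a $C^2$ function of $z$, with bounds that are locally uniform in $x$. It dominates $w(x+z)$, with equality at $z=0$. Hence $w$ is locally semiconcave in $\Omega$.

\emph{Step 3: the truncation $\theta$ is inactive.} Let $A$ be the compact set $\bar\Omega\cap\{w\le T\}$ and let $q=e^{mu}\theta(W)$ on $A$. We claim that $q\ge a$. This yields $\theta(W)=W\ge a_T$ on $A$, and the proposition follows.

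For $\rho$ small, we have $V(y,t)\ge H_\rho[y,\Omega]-c_1*\eta_\rho(y)\ge2a$ for $y\in\partial\Omega$. Points of $A$ with $u\le h$ are within $C\rho^{-\alpha}h$ of $\partial\Omega$. So $W\ge a$ at these points if $h$ is small in terms of $\rho$.

Suppose that $q$ has a minimum smaller than $a$ at some $x\in A$. Then $\tau:=u(x)>h$. For $t>h$ we have $G_u(y,t)=S_h(t-u(y))$ for all $y\in\R^2$, and therefore
\begin{equation}\label{dV}
\begin{aligned}
\partial_tV(x,t)&=\int S_h'(t-u(y))\Big[\frac12K_\rho(x-y)+\sqrt h\,\omega(y)\Big]dy,\\
D_xV(x,t)&=-Dc_1*\eta_\rho(x)-\frac12\int S_h'(t-u(y))\,Du(y)\,K_\rho(x-y)\,dy .
\end{aligned}
\end{equation}
We have $|Du|=1/\theta(W)$ a.e. in $A$ and $Du=0$ a.e. elsewhere. By minimality of $q(x)$, it follows that $|Du(y)|\le e^{mh}/\theta(W(x))$ for a.e. $y$ such that $|u(y)-\tau|\le h$. The set $A$ lies in a disc that does not depend on $h$. So for $h$ small in terms of $\rho$, we have $(e^{mh}-1)K_\rho(x-y)\le\sqrt h\,\omega(y)$ for all $y$. Then \eqref{dV} gives
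$$
\partial_tV-\theta(V)|D_xV|\ge-L\,\theta(V)\quad\text{at }(x,\tau).
$$
Along an optimal path to $x$, the function $g(t)=q(\gamma(t))$ satisfies a.e.
$$
g'\ge mg+e^{mt}\theta'(V)\big(\partial_tV-\theta(V)|D_xV|\big).
$$
The right hand side is continuous in $t$, and at $t=\tau$ it is at least $(m-L)g>0$. Hence $g(t)<g(\tau)$ for $t$ slightly smaller than $\tau$, a contradiction.
\end{proof}

\subsection{Convergence}

We fix $\rho_j\to0$ and $h_j\le\min(h_0(\rho_j),\rho_j^4)$, and denote by $u_j,W_j$ the corresponding functions. Up to a subsequence, $u_j\to u_\infty$ locally uniformly.

\begin{prop}[Identification of the limit]\label{conv}
For $0<t<T$, we have $D_t^+=\{u_\infty>t\}$ and $\Gamma_t=\{u_\infty=t\}$. For each $T'<T$, the sets $\{0<u_j\le T'\}$ lie in a fixed disc for $j$ large.
\end{prop}

\begin{proof}
\emph{Step 1: positivity.} Let $B_{2R}(x_0)\subset\Omega$ and $\varphi(y)=\eps(R^2-|y-x_0|^2)$, with $\eps R^2<T$. Suppose that $u_j-\varphi$ has a negative global minimum at $x$. Then $x\in B_R(x_0)$ and $0<u_j(x)<T$, so $p=D\varphi(x)$ satisfies $W_j(x)|p|\ge1$.

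For $j$ large, $G_{u_j}(y,u_j(x))\le S_{h_j}(\varphi(x)-\varphi(y))$ for all $y$. Indeed, this follows from minimality if $y\in\Omega$, and the right hand side equals $1$ otherwise. Lemma~\ref{layer} gives $W_j(x)\le C+C(\eps/|p|)^\alpha$. Since $|p|\le2\eps R$, we get $1\le C\eps(R+R^{1-\alpha})$, which is false for $\eps$ small in terms of $R$. Hence $u_\infty$ has a positive lower bound on $\{d\ge2R\}$.

\emph{Step 2: the equation.} Let $0<u_\infty(x)<T$. Let $\varphi$ touch $u_\infty$ from above at $x$, with $p=D\varphi(x)\ne0$. The function $u_j-\varphi-|\cdot-x|^4$ has a maximum over $\bar B_1(x)$ at points $x_j\to x$. The gradients $p_j$ of the test function at $x_j$ tend to $p$, and $W_j(x_j)|p_j|\le1$. For $j$ large,
$$
W_j(x_j)=-c_1(x)+o(1)+\frac12\int S_{h_j}\big(u_j(x_j)-u_j(x_j+z)\big)K_{\rho_j}(z)\,dz .
$$
For $r<1/2$, the integral over $B_r$ is at least $-C_\varphi r^{1-\alpha}$, by maximality and Lemma~\ref{layer}. On $B_r^c$ we use Fatou's lemma, together with the fact that $\varphi(x+z)<\varphi(x)$ implies $u_\infty(x+z)<u_\infty(x)$. Letting $j\to\infty$ and then $r\to0$, we obtain
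$$
\big(-c_1(x)-\kappa^*[x,\varphi]\big)|p|\le1 .
$$
If $\varphi$ touches from below, then $W_j(x_j)|p_j|\ge1$, while Lemma~\ref{layer} gives $W_j(x_j)\le C_\varphi(1+|p_j|^{-\alpha})$. Thus $p\ne0$, and the same argument yields $(-c_1(x)-\kappa_*[x,\varphi])|p|\ge1$.

So $u_\infty(x)-t$ solves \eqref{eq} wherever $0<u_\infty<T$. By invariance under changes of the unknown, its truncation at $\pm b$ is a solution in $(2b,T-2b)\times\R^2$, for every small $b>0$.

\emph{Step 3: the fronts.} We apply the inclusion principle to $U$ and to these truncations, shifted in time by a small $t_0>0$. On the one hand, $\{u_\infty\ge t_0\}\subset\{d\ge a_Tt_0\}$, so that $\{u_\infty\ge t_0+t\}\subset D_t^+$. On the other hand, for $\eps>0$ and $t_0$ small, Step 1 gives $u_\infty\ge2t_0$ on $\{d\ge\eps\}$, so that $\{U(t,\cdot)\ge\eps\}\subset\{u_\infty>t_0+t\}$. Hence $D_t^+=\{u_\infty>t\}$.

The level sets of $d$ close to $\partial\Omega$ have velocity $V\ge2a$. A truncation of $d-at$ is therefore a supersolution for a short time, and $\{U(\delta,\cdot)\ge0\}\subset\{d\ge a\delta\}$ for small $\delta>0$. By the inclusion principle, $\{U(t,\cdot)\ge0\}\subset D^+_{t-\delta}$. Letting $\delta\to0$, we get $\{U(t,\cdot)\ge0\}\subset\{u_\infty\ge t\}$. The converse inclusion follows from $\{u_\infty\ge t\}\subset D^+_{t-\delta}$ and the continuity of $U$.

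\emph{Step 4: boundedness.} Only the case $\Omega^c\subset B_{R_0}$ needs an argument. Complements of discs have $H\le0$, so a truncation of $|x|-R_0-\|c_1\|_\infty t$ is a subsolution. Hence $u_\infty=T$ on $\partial B_R$, with $R=R_0+\|c_1\|_\infty T$. For $j$ large, $u_j>T'$ on this circle, and the paths of Proposition~\ref{approx} show that $\{u_j\le T'\}\subset B_R$.
\end{proof}

\section{The dissipation through singularities}\label{s:diss}

Fix a compact interval $J\subset(0,T)$ and an interval $I=[t_1,t_2]\subset(0,T)$. Fix also a smooth function $0\le\zeta\le1$, equal to $1$ near $J$ and supported in the interior of $I$. Constants may now depend on these choices. We take $j$ large and drop it from the notation.

Let $\ub=u*\eta_\delta$, where $\delta\le a_Th$, so that $\|\ub-u\|_\infty\le h$. For a regular value $t\in I$, the set $E_t=\{\ub>t\}$ has a smooth compact boundary $\Sigma_t$, with normal $n=-D\ub/|D\ub|$. It consists of $N(t)=N_+(t)+N_-(t)$ curves, classified as in Proposition~\ref{smooth}.

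\begin{lem}[No hole is created]\label{holes}
Let $\delta$ be small, depending on $j$. For $t\in I$, every component of $\{\ub<t\}$ contains a component of $\Omega^c$. In particular $N_-(t)\le m_0$ for regular values $t\in I$.
\end{lem}

\begin{proof}
We first show that $\ub$ has no local minimum in the compact set $\{t_1/2\le u\le t_2+h\}\subset O$. Otherwise, there are such minima $x_k$ along a sequence $\delta_k\to0$. By semiconcavity, a subsequence of the functions $(u(x_k+\delta_ky)-u(x_k))/\delta_k$ converges to a concave function $v$, and the gradients converge a.e. Since $|Du|=1/W$, we have $Dv\ne0$ a.e. On the other hand, $D(v*\eta)(0)=0$ and $\Delta(v*\eta)(0)\ge0$. As $v$ is concave and $\eta>0$ in $B_1$, the function $v$ is affine in $B_1$ with zero gradient. This is a contradiction.

Now let $Z$ be a component of $\{\ub<t\}$. Since $\Omega^c\subset\{\ub<t\}$, it is enough to show that $Z$ meets $\Omega^c$. This is clear if $Z$ is unbounded, because $O$ is bounded. Otherwise $\ub$ has a minimum point $x$ in $Z$, and $u(x)<t_1/2$. Either $x\in\Omega^c$, or the path from $\Omega^c$ to $x$ given by Proposition~\ref{approx} stays in $\{\ub<t\}$.

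Finally, the curves counted by $N_-(t)$ are the outer boundaries of distinct components of $\{\ub<t\}$.
\end{proof}

Set $f=W^{-1/2}$ in $O$, and
$$
\mathcal E(x,y)=\big(f(x)-f(y)\big)^2+f(x)^2|n(x)-n(y)|^2 .
$$
For regular values $t,t'\in I$, define
$$
\mathcal D(t,t')=\int_{\Sigma_t}\int_{\Sigma_{t'}}\mathcal E(x,y)K_\rho(x-y)\,ds_y\,ds_x .
$$

\begin{prop}[Bound on the dissipation]\label{diss}
There is $C$, independent of $j$, such that for $j$ large and $\delta$ small depending on $j$,
$$
\int\zeta(t)^2\Big[N(t)+\mathcal H^1(\Sigma_t)+\int S_h'(t-t')\,\mathcal D(t,t')\,dt'\Big]dt\le C .
$$
\end{prop}

\begin{proof}
Let $\psi=\zeta^2$. By Proposition~\ref{conv}, the set $\{u\in I\}$ has uniformly bounded area. The bound on the length then follows from the coarea formula and from $|D\ub|\le a_T^{-1}$.

\emph{Step 1: total curvature.} The curvature $k$ of the level sets satisfies $k|D\ub|=-\Delta\ub+\ub_{nn}$, where $\ub_{nn}=D^2\ub\,n\cdot n$. We set $\ub_{nn}=0$ on $\{D\ub=0\}$, where $D^2\ub=0$ a.e. The coarea formula, Sard's theorem and an integration by parts give
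$$
2\pi\int\psi(t)(N_+-N_-)\,dt=\int\psi'(\ub)|D\ub|^2\,dx+\int\psi(\ub)\,\ub_{nn}\,dx .
$$
Let $\delta\to0$ with $j$ fixed. By semiconcavity, $\ub_{nn}$ is bounded from above on $\{u\in I\}$. It converges a.e. to $u_{nn}$, computed with the absolutely continuous part of $D^2u$. This part is the approximate differential of $Du$ \cite[Theorem 3.83]{afp}. Since $|Du|=1/W$ and $W$ is Lipschitz continuous,
$$
u_{nn}=-|Du|\,Du\cdot DW\quad\text{a.e. in }O .
$$
Fatou's lemma and Lemma~\ref{holes} now yield
\begin{equation}\label{gb}
\limsup_{\delta\to0}\,2\pi\int\psi N\,dt+Q\le C,\qquad Q:=\int\psi(u)\,|Du|\,Du\cdot DW\,dx .
\end{equation}

\emph{Step 2: the sign of $Q$.} Write $p=Du(x)$, $q=Du(y)$, $\zeta_x=\zeta(u(x))$, $\zeta_y=\zeta(u(y))$ and $A(p)=|p|p$. The measure
$$
d\pi=S_h'\big(u(x)-u(y)\big)K_\rho(x-y)\,dx\,dy
$$
is symmetric in $(x,y)$. We have $DW=D_xV+\partial_tV\,Du$, and we use \eqref{dV}. The term containing $\omega$ contributes a non-negative amount to $Q$, and the force contributes a bounded amount. Hence
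\begin{align*}
Q&\ge-C+\frac12\iint\zeta_x^2A(p)\cdot(p-q)\,d\pi\\
&=-C+\frac14\iint\big(\zeta_x^2A(p)-\zeta_y^2A(q)\big)\cdot(p-q)\,d\pi .
\end{align*}
A direct computation gives
$$
\big(A(p)-A(q)\big)\cdot(p-q)=\tfrac12(|p|+|q|)\big(|p-q|^2+(|p|-|q|)^2\big).
$$
So the last integrand is at least
$$
\tfrac14(\zeta_x^2+\zeta_y^2)(|p|+|q|)|p-q|^2-\tfrac12|\zeta_x^2-\zeta_y^2|(|p|+|q|)^2|p-q| ,
$$
and, by Young's inequality, at least
$$
\tfrac18(\zeta_x^2+\zeta_y^2)(|p|+|q|)|p-q|^2-(\zeta_x-\zeta_y)^2(|p|+|q|)^3 .
$$
On the support of $\pi$ we have $|\zeta_x-\zeta_y|\le Ch$, and $\zeta_x=\zeta_y=0$ unless $u(x)\in I$. Since $S_h'\le C/h$, the last term integrates to at most $Ch\|K_\rho\|_{L^1}\le Ch\rho^{-\alpha}\le C$. Thus
\begin{equation}\label{Q}
Q\ge-C+\frac1{16}\iint\zeta_x^2(|p|+|q|)|p-q|^2\,d\pi .
\end{equation}

\emph{Step 3: conclusion.} Write $p=-f^2n$ and $q=-f'^2n'$, with $f=f(x)$ and $f'=f(y)$. Then
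\begin{align*}
\frac{(|p|+|q|)|p-q|^2}{|p||q|}&=(f^2+f'^2)\Big[\frac{(f^2-f'^2)^2}{f^2f'^2}+|n-n'|^2\Big]\\
&\ge(f-f')^2+f^2|n-n'|^2 .
\end{align*}
By the coarea formula, $\iint\psi(t)S_h'(t-t')\mathcal D(t,t')\,dt'dt$ equals
$$
\iint\psi(\ub(x))\,S_h'\big(\ub(x)-\ub(y)\big)K_\rho(x-y)\,\mathcal E(x,y)\,|D\ub(x)|\,|D\ub(y)|\,dx\,dy .
$$
As $\delta\to0$, we have $D\ub\to Du\neq0$ a.e. in $O$. By dominated convergence, this integral has a limit, which is at most the double integral in \eqref{Q}. Together with \eqref{gb}, this proves the proposition.
\end{proof}

\section{Proof of the regularity theorem}\label{s:reg}

The dissipation couples a front with a slightly earlier one. The following lemma shows that this is enough to pass to the limit.

\begin{lem}[Compactness]\label{compact}
Let $\rho_j\to0$. Let $E_j\subset E_j'$ be smooth open sets with $\partial E_j\subset E_j'$, whose boundaries lie in a fixed disc, and which both converge to $E$ in $L^1_{\rm loc}$. Let $f_j$ be positive continuous functions on $\partial E_j\cup\partial E_j'$, and define $\mathcal E_j$ from $f_j$ and the normals as above. Assume that there is $M$ such that:
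\begin{enumerate}
\item[(a)] $f_j\le M$, and $\partial E_j$ has length at most $M$ and at most $M$ components;
\item[(b)] every point $x$ of a component $\gamma$ of $\partial E_j$ is within $M\rho_j^3$ of a component $\gamma'$ of $\partial E_j'$ with $\mathrm{diam}\,\gamma'\ge\min(\mathrm{diam}\,\gamma,\ell_0)$;
\item[(c)] $f_j(x)^{-2}\le M+H_{\rho_j}[x,E_j']$ for all $x\in\partial E_j$;
\item[(d)] $\int_{\partial E_j}\int_{\partial E_j'}\mathcal E_j(x,y)K_{\rho_j}(x-y)\,ds_y\,ds_x\le M$.
\end{enumerate}
Then $E$ agrees a.e. with an open set of class $C^{1,\alpha/2}$ whose boundary is a union of disjoint simple closed curves. Their number is at most the lower limit of the number of components of $\partial E_j$.
\end{lem}

We prove the theorem first and the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{main}]
For each large $j$, fix $\delta_j$ as in Lemma~\ref{holes} and Proposition~\ref{diss}. Let $M_j(t)=N_j(t)+\mathcal H^1(\Sigma^j_t)$ and
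$$
X_j(t)=M_j(t)+\int_{t-h_j}^tS'_{h_j}(t-t')\big[M_j(t')+\mathcal D_j(t,t')\big]dt' .
$$
By Proposition~\ref{diss} and Fatou's lemma, $\liminf_jX_j$ is integrable on $J$. Consider $t\in J$ such that
\begin{itemize}
\item $\liminf_jX_j(t)$ is finite, and $t$ is a regular value of every $\ub_j$;
\item $|\{u_\infty=t\}|=0$, and $t$ is not the value of $u_\infty$ at a local extremum.
\end{itemize}
Almost every $t\in J$ has these properties, since a function on $\R^2$ has at most countably many local extreme values.

We pass to a subsequence that realizes the lower limit. The weight $S'_{h_j}(t-\cdot)$ has mass one on $(t-h_j,t)$. So there are regular values $t_j'$ in this interval for which $M_j(t_j')+\mathcal D_j(t,t_j')$ is bounded. We apply Lemma~\ref{compact} to
$$
E_j=\{\ub_j>t\},\qquad E_j'=\{\ub_j>t_j'\},\qquad f_j=W_j^{-1/2}.
$$
Both sets converge to $D_t^+$ in $L^1_{\rm loc}$, and (a) and (d) hold. Let us check (b) and (c), dropping the index $j$.

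If $t'<\ub(y)<t'+4h$, we follow backwards the path of Proposition~\ref{approx} from $y$ until $u=t'-h$. At that point $\ub\le t'$. Since $h\le\rho^4$, this shows that
\begin{equation}\label{near}
t'<\ub(y)<t'+4h\quad\Longrightarrow\quad\mathrm{dist}(y,\partial E')\le Ch\rho^{-\alpha}\le C\rho^3 .
\end{equation}
In particular, this applies to each point $x$ of a component $\gamma$ of $\partial E$. Let $\gamma'$ be the component of $\partial E'$ that is nearest to $x$. It separates $\gamma$ from a component of $\{\ub<t'\}$, which contains a component of $\Omega^c$ by Lemma~\ref{holes}. One of these two sets is enclosed by $\gamma'$, and (b) follows.

Next, for $x\in\partial E$ let $Z=E'\cap\{u<u(x)+h\}$. Then
$$
S_h\big(u(x)-u(\cdot)\big)\le\un_{(E')^c}-\un_{E'}+2\,\un_Z .
$$
By \eqref{near}, $Z$ lies within $C\rho^3$ of $\partial E'$. This boundary has bounded length and a bounded number of components, so $|Z|=O(\rho^3)$. By \eqref{Krho}, the integral of $K_\rho(x-\cdot)$ over $Z$ is $O(\rho^{1-\alpha})$. This gives (c).

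Thus $D_t^+=\{u_\infty>t\}$ agrees a.e. with an open set $F$ of class $C^{1,\alpha/2}$, bounded by at most $\liminf_jX_j(t)$ disjoint simple closed curves. By continuity, $u_\infty\ge t$ on $\bar F$ and $u_\infty\le t$ on $F^c$. Hence $\partial F\subset\Gamma_t$, and any other point of $\Gamma_t$ would be a local extremum of $u_\infty$ with value $t$. Therefore $\Gamma_t=\partial F$. Since $T$ and $J$ are arbitrary, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{compact}]
We pass to a subsequence along which the number of components of $\partial E_j$ equals its lower limit. We can also arrange that each component either has a diameter tending to $0$, or has diameter at least some fixed $\ell\in(0,\ell_0]$. We call components of the second kind \emph{large}. Constants may depend on $M$ and $\ell$. We write $\rho=\rho_j$ and
$$
e_j(x)=\int_{\partial E_j'}|n(x)-n(y)|^2K_\rho(x-y)\,ds_y,\qquad x\in\partial E_j .
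$$

\emph{Step 1: flatness.} Let $x$ belong to a large component, and let $P_x=\{y:(y-x)\cdot n(x)<0\}$. We claim that
\begin{equation}\label{flat}
|(E_j'\triangle P_x)\cap B_r(x)|\le Cr^2\big(r^{1+\alpha}e_j(x)\big)^{1/2}+Cr\rho^3\qquad\text{for }\rho\le r\le\ell/3 .
\end{equation}
Choose coordinates in which $x=0$ and $n(x)=(0,1)$. By \eqref{Krho},
$$
\tau:=\frac1r\int_{\partial E_j'\cap B_{4r}}|n(x)-n(y)|^2\,ds_y\le Cr^{1+\alpha}e_j(x).
$$
Let $\xi=M\rho^3+2r\sqrt\tau$. We may assume that $\xi\le r/2$, since otherwise \eqref{flat} is trivial.

The curve $\gamma'$ given by (b) has length at least $6r$. Consider its arc of length $6r$ centered at the point nearest to $0$. This arc lies in $B_{4r}$. By the Cauchy--Schwarz inequality, its arclength parametrization stays within $\xi$ of that of the segment $[-3r,3r]\times\{0\}$. It therefore meets each vertical line $\{y_1=c\}$, $|c|\le r$, at a height at most $\xi$ in absolute value.

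The part of $\partial E_j'\cap B_{4r}$ where $n_2\le0$ has length at most $\tau r$. So, for $c$ outside a set of measure $\tau r$, the segment $\{c\}\times(-r,r)$ can only leave $E_j'$ when it is travelled upwards. It then meets $\partial E_j'$ exactly once, at the point found above. Hence the left hand side of \eqref{flat} is at most $2r\xi+2\tau r^2$, which proves the claim.

\emph{Step 2: integrability of the velocity.} Since $K_\rho$ is even, $H_\rho[x,P_x]=0$. We sum \eqref{flat} over the radii $r=2^k\rho\le\ell/3$, using the trivial bound $\pi r^2$ when it is better. This gives
$$
H_\rho[x,E_j']\le C+C\sum_r\min\big(r^{-\alpha},r^{(1-\alpha)/2}e_j(x)^{1/2}\big)\le C+Ce_j(x)^{\alpha/(1+\alpha)} .
$$
By (c), we get $f_j^{-2-2/\alpha}\le C(1+e_j)$. We multiply by $f_j^2$ and use (a) and (d). On each large component $\gamma_j$, we obtain
\begin{equation}\label{int}
\int_{\gamma_j}f_j^{-2/\alpha}\,ds+\int_{\gamma_j}f_j^2e_j\,ds\le C .
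\end{equation}

\emph{Step 3: a fractional Sobolev bound.} Let $F_j=f_jn$, so that $|F_j(x)-F_j(y)|^2\le2\mathcal E_j(x,y)$. Parametrize a large component $\gamma_j$ by arclength and write $F_j(s)=F_j(\gamma_j(s))$. For $\rho\le r\le\ell/3$, assumption (b) shows that $\partial E_j'\cap B_r(\gamma_j(s))$ has length at least $r/2$. If $|s-s'|\le r$, this set is contained in $B_{2r}(\gamma_j(s'))$. Averaging the triangle inequality over it, we find
$$
\iint_{|s-s'|\le r}|F_j(s)-F_j(s')|^2\,ds\,ds'\le C\int_{\gamma_j}\int_{\partial E_j'\cap B_{2r}(x)}\mathcal E_j(x,y)\,ds_y\,ds_x .
$$
We multiply by $r^{-2-\alpha}$ and sum over dyadic radii. By \eqref{Krho} and (d),
\begin{equation}\label{besov}
\sum_{\rho\le r=2^{-k}\le\ell/3}r^{-2-\alpha}\iint_{|s-s'|\le r}|F_j(s)-F_j(s')|^2\,ds\,ds'\le C .
\end{equation}

\emph{Step 4: the limit curves.} Up to a subsequence, the length of $\gamma_j$ converges to some $\lambda>0$. We reparametrize $\gamma_j$ at constant speed on $\R/\lambda\mathbb Z$, and we may assume that $\gamma_j\to\gamma$ uniformly.

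By \eqref{besov}, $F_j$ is within $Cr^{(1+\alpha)/2}$ in $L^2$ of its moving average at scale $r$, as soon as $r\ge\rho_j$. For fixed $r$, these averages are uniformly Lipschitz continuous. So we may assume that $F_j\to F$ in $L^2$ and a.e. Passing to the limit in \eqref{besov}, we get $F\in H^{(1+\alpha)/2}(\R/\lambda\mathbb Z)$. By the Sobolev embedding in one dimension, $F\in C^{\alpha/2}$.

By \eqref{int} and Fatou's lemma, $|F|^{-2/\alpha}$ is integrable. If $F$ vanished at some $s_0$, we would have $|F(s)|^{-2/\alpha}\ge c/|s-s_0|$ with $c>0$, which is not integrable. Hence $\min|F|>0$. The normals of $\gamma_j$ then converge a.e. to $n:=F/|F|\in C^{\alpha/2}$. It follows that $\gamma$ is a closed unit speed curve of class $C^{1,\alpha/2}$ with normal $n$.

\emph{Step 5: embeddedness.} Let $e(s)=\liminf_je_j(\gamma_j(s))$. This function is integrable, by \eqref{int} and because $\min|F|>0$. Let $P_s$ be the half-plane with outer normal $n(s)$ whose boundary contains $\gamma(s)$. Passing to the limit in \eqref{flat}, we get, for a.e. $s$ and all $r\le\ell/3$,
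$$
|(E\triangle P_s)\cap B_r(\gamma(s))|\le Cr^2\big(r^{1+\alpha}e(s)\big)^{1/2}.
$$
Given any $s_0$ and a small $r$, choose such an $s$ with $|s-s_0|\le r$ and $e(s)\le C/r$. We apply the estimate with radius $2r$. Since $\gamma\in C^{1,\alpha/2}$, we obtain
$$
|(E\triangle P_{s_0})\cap B_r(\gamma(s_0))|\le Cr^{2+\alpha/2}.
$$
So $P_{s_0}$ is the blow-up of $E$ at $\gamma(s_0)$. Consequently, all the branches of the limit curves that pass through a given point have the same oriented normal there.

The components that are not large enclose areas tending to $0$. They do not contribute to the distributional limit of $D\un_{E_j}$. Thus $-D\un_E$ is the sum of the measures $n\,ds$ carried by the limit curves.

Suppose that $k\ge1$ branches pass through a point. In a thin rectangle around this point, they are $k$ graphs with the same orientation. Hence $\un_E$ decreases by $k$ from the bottom of the rectangle to its top, and this forces $k=1$. The limit curves are therefore simple and pairwise disjoint. The function $\un_E$ is locally constant away from them and jumps across each of them, which completes the proof.
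\end{proof}

\end{document}
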